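\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\av}[1]{{\left\langle #1 \right\rangle}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{\bf The optimal equilibrium capacity of $Q$-state neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how many random patterns a network of $Q$-state neurons can hold below all its spurious states when the pair interactions are arbitrary functions of the patterns. Using an inequality for the mutual information, we prove that the optimum is exactly $Q-1$ patterns per neuron if the entropy of a pattern entry is at least $(Q-1)/2$. Otherwise an explicit Hamiltonian exceeds $Q-1$. For $Q=2$ the border lies at a bias of about $0.60$. For $Q=3$ and uniform patterns the optimum is $2$, against a capacity of $0.091$ for the Blume-Emery-Griffiths network. For $Q\ge4$ the value $Q-1$ is always exceeded, and for uniform patterns and large $Q$ the optimum is asymptotic to $Q^2/(4\ln Q)$.
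\end{abstract}

\maketitle

Finding the Hamiltonian that makes the best associative memory is an old problem in the statistical mechanics of neural networks. Boll\'e and Verbeiren \cite{BV02} approached it for $Q$-state neurons by expanding the mutual information between neurons and patterns. This gives the Hopfield model for $Q=2$ and, as in \cite{DK00}, a Blume-Emery-Griffiths (BEG) network for $Q=3$, whose replica-symmetric capacity for uniform patterns is $0.091$ \cite{BV03}. Their argument for optimality is heuristic, and other pair interactions store more. In mean-field calculations the Potts rule reaches $0.415$ for $Q=3$ and grows almost as $Q^2$ \cite{Ka88,KT05}. The pseudo-inverse rule \cite{PGD85,KS87} is limited by linear independence, which for $Q$ states means $Q-1$ patterns per neuron. Its regularized or `dreaming' version has a capacity close to $1$ for $Q=2$ \cite{DYD91,FAB19,St26}. Optima over all couplings have been computed for the local stability of the patterns \cite{Ga88,NR91}, but these do not say whether the patterns lie lower than the spurious states.

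One may therefore ask for the largest load at which {\it any} pair Hamiltonian has retrieval as its low-temperature equilibrium phase, and for a Hamiltonian that reaches this load.

Below we give a scheme that bounds this capacity from both sides, for every $Q$ and every pattern distribution, without replicas. It shows that the entropy of the patterns alone decides whether the pseudo-inverse limit can be passed. When it cannot, and also for uniform patterns as $Q\to\infty$, the two bounds meet. The upper bound adapts the second moment method for planted models, including conditioning on the noise \cite{BMVVX18,PWB16}. The lower bounds use the rules of \cite{DYD91} and \cite{Ka88}, and one step is a robust form of Odlyzko's observation \cite{Od88} on the span of random sign vectors.

\nosections
Take $N$ neurons $\sigma_i$ with states $c=1,\dots,Q$, and $p=\lfloor\alpha N\rfloor$ patterns $\xi^\mu$ whose entries are independent with probabilities $\pi_c>0$. We write
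\[
S=-\sum_c\pi_c\ln\pi_c,\qquad d=Q-1,\qquad n=dN .
\]
We represent the states by vectors $\phi_c=\phi(c)\in\mathbb{R}^d$ with zero mean and unit covariance under $\pi$, so that $\phi_c\cdot\phi_{c'}=\delta_{cc'}/\pi_c-1$. A configuration is then a vector $\Phi(\sigma)\in\mathbb{R}^n$. Let $X$ be the $n\times p$ matrix with columns $\Phi(\xi^\mu)$, let $X_i$ be its $d\times p$ block at site $i$, and put $C=XX^T/p$.

Up to a constant, every sum of one- and two-neuron terms, including the Hamiltonians of \cite{BV02}, has the form
\begin{equation}\label{H}
H(\sigma)=-\sum_{i<j}\phi(\sigma_i)\cdot J_{ij}\phi(\sigma_j)-\sum_i h_i\cdot\phi(\sigma_i).
\end{equation}
We fix the energy scale by $\sum_{i<j}\|J_{ij}\|^2+\sum_i|h_i|^2\le N$, where $\|\cdot\|$ is the Frobenius norm. The left-hand side is the variance of $H$ over random configurations.

Fix a tolerance $0<\delta<\delta_0=1-\sum_c\pi_c^2$, where $\delta_0N$ is the typical distance between two patterns. A configuration is {\it spurious} if it differs from every pattern at more than $\delta N$ sites. For unbiased binary patterns we ask the same for the reversed patterns. The load $\alpha$ is {\it attainable} if there is a $\kappa>0$ such that, with probability tending to one as $N\to\infty$ (w.h.p.), some normalized Hamiltonian (\ref{H}) satisfies
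\begin{equation}\label{gap}
H(\sigma)\ge\max_\mu H(\xi^\mu)+\kappa N\qquad\mbox{for all spurious }\sigma .
\end{equation}
The Gibbs measure then concentrates near the patterns at all temperatures below $\kappa/\ln Q$. For $\delta<\delta_0/2$, each pattern is also enclosed by an extensive energy barrier.

Let $\alpha_c$ be the supremum of the attainable loads. Our result is that, for every such $\delta$,
\begin{eqnarray}
\alpha_c=Q-1 &\quad\mbox{if } S\ge (Q-1)/2, \label{R1}\\
\alpha_c>Q-1 &\quad\mbox{if } S< (Q-1)/2, \label{R2}\\
\alpha_c=(1+o(1))\frac{Q^2}{4\ln Q} &\quad\mbox{for uniform patterns as } Q\to\infty . \label{R3}
\end{eqnarray}
In (\ref{R3}), $\delta\in(0,1)$ is fixed and $N\to\infty$ is taken first.

The mutual information enters through the following inequality. Let a single neuron $\sigma$ have distribution $\pi$ and let $Y$ be any other random variable. Let $y\in\mathbb{R}^d$ be a function of $Y$ with zero mean and unit covariance, and define the overlap $r=\E[\phi(\sigma)\cdot y]/d$. Then
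\begin{equation}\label{ineq}
S(\sigma|Y)=S-I(\sigma,Y)\le\theta\sqrt{1-r^2}.
\end{equation}
Here $\theta$ depends only on $\pi$, with $\theta=S$ if $S\ge d/2$ and $\theta<d/2$ otherwise. We first derive (\ref{R1}) and (\ref{R2}) from (\ref{ineq}), and then prove (\ref{ineq}) when we discuss the different values of $Q$.

We often use Lindeberg's principle. Replacing independent, bounded, centred summands by Gaussians with the same covariances changes the mean of a function with bounded third derivatives by at most a constant times the sum of their third absolute moments. The letter $K$ denotes constants independent of $N$.

We begin with the upper bound. Let $P$ be a joint distribution of two states with both marginals $\pi$. Let $I(P)$ be its mutual information and $r=\E_P[\phi\cdot\phi']/d$, and put
\begin{equation}\label{Psi}
\Psi(P,q)=-I(P)+d\,\frac{qr-q^2}{1-q^2}+\frac{\alpha-d}{2}\ln(1-q^2).
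\end{equation}
We claim that {\it a load $\alpha>d$ is not attainable if $\Psi(P,q)<0$ for all $P$ and all $0<|q|<1$.}

The mean of (\ref{H}) depends only on the first two moments of $\Phi$. It thus suffices to find a distribution on spurious states that has nearly the same moments as the patterns. We look for it among the combinations $Xv$ of patterns, since an isotropic unit vector $v$ gives the second moment $C$.

Let $u\in\mathbb{R}^d$ have a smooth, compactly supported density with zero mean and unit covariance. For small $\epsilon>0$, let $\nu_c$ be the density of $\sqrt{1-\epsilon^2}\,\phi_c+\epsilon u$, and let $\nu=\sum_c\pi_c\nu_c$. Dividing $\nu_c$ and $\nu$ by the standard Gaussian density defines functions $f_c$ and $f$. Since $\nu$ has zero mean and unit covariance, a standard Gaussian $g$ satisfies
\begin{equation}\label{match}
\E f(g)=1,\qquad \E\,\partial f(g)=0,\qquad \E\,\partial^2f(g)=0 .
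\end{equation}
Let $v$ be uniform on the unit sphere of $\mathbb{R}^p$. The event $V=\{\max_\mu|v_\mu|\le\ln N/\sqrt N\}$ holds w.h.p. We define
\begin{equation}\label{Z}
Z=\E_v\,1_V\sum_\sigma 1_{\cal E}\prod_i\frac{\pi_{\sigma_i}f_{\sigma_i}(X_iv)}{\zeta(v)},\qquad \zeta(v)=\E_X f(X_1v),
\end{equation}
where ${\cal E}$ requires the fractions of neurons in each state to be within $N^{-1/4}$ of $\pi$.

For fixed $v$, the product in (\ref{Z}) defines a {\it planted} distribution in which the pairs $(X_i,\sigma_i)$ are independent. On $V$ the Lindeberg errors are $O(\ln N/\sqrt N)$. Hence $\zeta\to1$, the event ${\cal E}$ holds w.h.p.\ in the planted distribution, and $\E Z\to1$.

The second moment involves two vectors $v,v'$, whose overlap $q=v\cdot v'$ has a density proportional to $(1-q^2)^{(p-3)/2}$. Let $g,g'$ be standard Gaussians with correlation $q$. Their joint density divided by the product of the marginals is
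\[
M_q(t,t')=(1-q^2)^{-d/2}\exp\frac{2q\,t\cdot t'-q^2(|t|^2+|t'|^2)}{2(1-q^2)} .
\]
Up to $o(1)$, the mean of $f_c(X_1v)f_{c'}(X_1v')$ equals $\int\!\!\int\nu_c\nu_{c'}M_q$. We split the range of $|q|$ at two points $q_0$ and $1-q_1$, where $q_0$ and $q_1$ are small and independent of $\epsilon$.

For $|q|>1-q_1$ we use $M_q\le(1-q^2)^{-d/2}e^{|t|^2/2}$. The contribution to $\E Z^2$ is at most $K^N(2q_1)^{(p-n-3)/2}$, with $K$ independent of $\epsilon$. Since $\alpha>d$, it is exponentially small when $q_1$ is small.

For $q_0\le|q|\le1-q_1$ we sort the pairs $\sigma,\sigma'$ by their joint empirical distribution $P$. Those with a given $P$ have total weight $e^{-NI(P)+o(N)}$ under $\pi\otimes\pi$. Together with $\E_P\ln M_q(\phi,\phi')$ and the density of $q$, this gives $\exp\{N[\Psi(P,q)+O(\epsilon)+o(1)]\}$. By compactness, this range is also exponentially small when $\epsilon$ is small.

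For $|q|<q_0$ we drop ${\cal E}$. The sum over $\sigma,\sigma'$ then gives $\rho^N$, where $\rho=\E_X[f(X_1v)f(X_1v')]/(\zeta(v)\zeta(v'))$. Here the non-Gaussian corrections must be followed beyond order $1/N$. Let $m_{jl}=\sum_\mu v_\mu^j{v'_\mu}^l$, and let $m$ be the largest $|m_{jl}|$ with $j+l=3$ or $4$. The Fourier transform of $f$ decays faster than any power, so frequencies above $N^{1/50}$ are negligible. At lower frequencies we expand the logarithm of the characteristic function of $(X_1v,X_1v')$ to fourth order, and obtain
\begin{equation}\label{edge}
\fl \E_X[f(X_1v)f(X_1v')]=\Gamma(q)+\sum_{j+l=3,4}m_{jl}\Gamma_{jl}(q)+O(m^2+N^{-5/4}).
\end{equation}
Here $\Gamma(q)=\int\!\!\int\nu\,\nu\, M_q$, and $\Gamma_{jl}(q)$ is a fixed linear combination of the averages $\E[\partial^jf(g)\,\partial^lf(g')]$. Each $\Gamma_{jl}$ is smooth in $q$ and factorizes at $q=0$.

By (\ref{match}), $\Gamma_{jl}(0)=0$ when $j,l\ge1$, because one of the two indices is then $1$ or $2$. The terms with $j=0$ or $l=0$, taken at $q=0$, cancel against the same expansion of $\zeta(v)\zeta(v')$. The matching moments of $\nu$ also give $\Gamma(q)\le1+K_0|q|^3$, with $K_0$ independent of $\epsilon$. Therefore
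\begin{equation}\label{rho}
\rho\le1+K_0|q|^3+K(|q|m+m^2+N^{-5/4}).
\end{equation}

On $V$ the quartic $m_{jl}$ are at most $\ln^2N/N$. Each cubic one is a sum with independent random signs whose squared coefficients add up to at most $\ln^4N/N^2$. By Hoeffding's inequality, $\E\,e^{KNm^2}$ is bounded for every $K$, and $N$ times the correction in (\ref{rho}) tends to zero in probability. Choosing $K_0q_0\le\alpha/16$ we also have $\rho^N\le\exp(pq^2/8+KNm^2+o(1))$, so $(1+pq^2)\rho^N$ is uniformly integrable. Since $\E[pq^2]=1$, the three ranges together give
\begin{equation}\label{second}
\limsup\E Z^2\le1,\qquad\limsup\E\left[Z^2p\av{q^2}\right]\le1 ,
\end{equation}
where $\av{\cdot}$ is the average with the normalized weights of (\ref{Z}).

Now $\av{q^2}=1/p+\|\av{vv^T}-1/p\|^2$ and $|\av{v}|^2=\av{q}$. Hence (\ref{second}) and $\E Z\to1$ imply, in probability, that $Z\to1$, $\|\av{vv^T}-1/p\|=o(p^{-1/2})$ and $|\av v|\to0$. The columns of $X$ are independent, isotropic and sub-Gaussian, so its operator norm is $O(\sqrt N)$ w.h.p.\ (\cite{Ve18}, theorem 4.6.1). For $t=Xv$ we conclude that
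\begin{equation}\label{mom}
\|\av{tt^T}-C\|=o(\sqrt N),\qquad|\av t|=o(\sqrt N).
\end{equation}
Moreover $\|C\|=O(\sqrt N)$, and the mean of the columns of $X$ has length $o(\sqrt N)$.

Given $t$, we draw states $\tilde\sigma_i$ independently with probabilities
\[
\pi_c\left(1+\frac{\phi_c\cdot t_i}{1+K_1\epsilon}\right).
\]
These are nonnegative on the support of $\nu$ for a fixed $K_1$, and they give $\phi(\tilde\sigma_i)$ the mean $t_i/(1+K_1\epsilon)$. By (\ref{mom}) and the Cauchy--Schwarz inequality, the mean of $H(\tilde\sigma)$ equals $p^{-1}\sum_\mu H(\xi^\mu)+O(\epsilon N)+o(N)$. This holds {\it simultaneously for all} normalized $H$.

It remains to check that $\tilde\sigma$ is spurious. Removing one pattern changes $X_iv$ by $o(1)$. In the planted distribution, $\tilde\sigma_i$ therefore agrees with $\xi_i^\mu$ with probability $1-\delta_0+o(1)$, independently over $i$. By Hoeffding's inequality and a union bound, $\tilde\sigma$ is spurious except with exponentially small planted probability. By Markov's inequality and $Z\to1$, the same holds w.h.p.\ for the actual patterns. As $|H|=O(N^{3/2})$, the exceptions do not affect the mean energy. Taking $\epsilon$ small compared with $\kappa$ contradicts (\ref{gap}), which proves the claim.

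The maximum of $(qr-q^2)/(1-q^2)$ over $q$ is $(1-\sqrt{1-r^2})/2$. If $S\ge d/2$, then (\ref{ineq}) gives $I(P)\ge(d/2)(1-\sqrt{1-r^2})$. Thus $\Psi<0$ for all $\alpha>d$ and $q\ne0$, and so $\alpha_c\le d$. For a general $\pi$ we have
\begin{equation}\label{quad}
\Psi(P,q)\le-I(P)+dqr-(\alpha-d)q^2/2 .
\end{equation}
This yields $\alpha_c\le d+\sup_P d^2r^2/(2I(P))$, which is finite by Pinsker's inequality.

We turn to the lower bound, for which we take
\begin{equation}\label{Hl}
H_\lambda(\sigma)=\Phi(\sigma)\cdot(\lambda+C)^{-1}\Phi(\sigma)+\frac1{\lambda N}\Bigl|\sum_i\phi(\sigma_i)\Bigr|^2 .
\end{equation}
The first term is the $Q$-state form of the regularized pseudo-inverse rule. It equals the minimum of $p|u|^2+|\Phi-Xu|^2/\lambda$ over $u\in\mathbb{R}^p$. The second term keeps the fractions of neurons in each state close to $\pi$. The quadratic form has operator norm at most $2/\lambda$, so a constant multiple of $H_\lambda$ is normalized. Choosing for $u$ a coordinate vector shows that w.h.p.\ $H_\lambda(\xi^\mu)\le p+O(\ln N)$ for all $\mu$.

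For $0<\epsilon<1$, call a spurious state {\it dangerous} if
\[
\fl\Bigl|\sum_i\phi(\sigma_i)\Bigr|\le\epsilon N\qquad\mbox{and}\qquad|\Phi(\sigma)-Xu|^2\le\epsilon N\quad\mbox{for some }|u|\le1+\epsilon .
\]
With $\lambda=\epsilon^2/(4\alpha)$, every other spurious state has $H_\lambda\ge(1+\epsilon)^2p$. Hence (\ref{gap}) holds if there is no dangerous state.

We first show that a spurious state cannot be close to a mixture of a few patterns. In (\ref{ineq}), let $Y$ consist of finitely many independent pattern entries $\xi^\mu$, and let $y=\sum_\mu e_\mu\phi(\xi^\mu)$ with $|e|=1$. Suppose that $\sigma$ differs from each $\xi^\mu$ with probability at least $\delta$, and likewise from the reversed entries in the unbiased binary case. Then
\begin{equation}\label{d1}
1-r^2\ge\delta_1>0,
\end{equation}
where $\delta_1$ depends only on $\delta$ and $\pi$.

Indeed, otherwise $r\to1$ along a sequence, after changing the sign of $e$ if necessary. Since $\E|\phi(\sigma)-y|^2=2d(1-r)$, the distribution of $y$ converges to one on $Q$ points. Let $e_1$ be the coefficient of largest modulus, and pass to a subsequence along which $e_1$ and the distribution of the remaining sum converge. The limit of $e_1$ is not zero, for then $y$ would become Gaussian. The term $e_1\phi(\xi^1)$ thus already takes $Q$ values, and the independent remainder must tend to a constant. Its fourth moment is bounded, so its variance tends to zero and $e_1\to\pm1$. The minus sign requires a centrally symmetric distribution on the vertices of a simplex, which is the unbiased binary case. Either sign contradicts the assumption on $\sigma$.

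To count dangerous states, we fix $\omega,\tau\in(0,1]$, take $\epsilon\le\sqrt\tau$, and put
\[
W(\sigma)=\int_{|v|\le R}e^{-|\Phi(\sigma)-Xv|^2/(2\omega)}\,\rmd v,\qquad R=1+3\sqrt\tau .
\]
For a dangerous state, restrict the integral to $v=u+w$ with $|w|\le2\sqrt\tau$ and symmetrize in $w\to-w$. Then insert the factor $e^{-p|w|^2/(2\tau)}\le1$. The resulting Gaussian in $w$ has $\E|w|^2\le\tau$, so at least $3/4$ of its mass lies in the ball. This gives
\begin{equation}\label{Wlow}
W(\sigma)\ge\frac34\,e^{-\epsilon N/(2\omega)}\left(\frac{2\pi\tau}{p}\right)^{p/2}\det(1+\tau C/\omega)^{-1/2}.
\end{equation}

Next we bound the mean of $\sum_\sigma W(\sigma)$, where the sum is over spurious states with $|\sum_i\phi(\sigma_i)|\le\epsilon N$. For small $\ell>0$, let $L=\{\mu:|v_\mu|>\ell\}$, so that $|L|\le R^2/\ell^2$. W.h.p.\ the patterns in every set of this size have a joint empirical distribution within $N^{-1/4}$ of the product one, and we restrict the mean to this event.

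We fix the patterns in $L$, require $\sigma$ to be far from these only, and average over the others. By Lindeberg's principle, site $i$ contributes
\[
\fl(\omega/T)^{d/2}e^{-|x_i|^2/(2T)}+O(\ell),\qquad x_i=\phi(\sigma_i)-\sum_{\mu\in L}v_\mu\phi(\xi_i^\mu),\qquad T=\omega+\sum_{\mu\notin L}v_\mu^2 .
\]
The site average of $|x_i|^4$ is bounded uniformly in $\ell$. The errors $O(\ell)$ therefore change the logarithm of the product by $N$ times a quantity that vanishes with $\ell$.

Let $Y=(\xi^\mu)_{\mu\in L}$. At most $e^{NS(\sigma|Y)}$ states have a given joint empirical distribution with $Y$. There are only polynomially many such distributions and sets $L$. The integral over the coordinates outside $L$ gives a volume factor of at most $(2\pi eT/p)^{p/2}e^{o(N)}$. Dividing by (\ref{Wlow}) and using Markov's inequality, we find that w.h.p.\ the number of dangerous states is at most $e^{N\Sigma}$, where
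\begin{eqnarray}
\Sigma=\Lambda+\sup\left[S(\sigma|Y)+\frac{\alpha-d}{2}\ln T-\frac{dA}{2T}\right],\label{Sig}\\
\Lambda=\frac\alpha2\ln\frac e\tau+\frac d2\ln\omega+\frac1{2N}\ln\det(1+\tau C/\omega).\nonumber
\end{eqnarray}
This holds up to terms that vanish when $N\to\infty$, $\epsilon\to0$ and $\ell\to0$, in this order. Here $A=1-2r|v_L|+|v_L|^2$, and $r$ is the overlap of $\sigma$ with the mixture $e=v_L/|v_L|$, or zero if $L$ is empty. The supremum is subject to (\ref{d1}) and to $\omega\le T\le\omega+R^2-|v_L|^2$. In particular $A\ge1-r^2\ge\delta_1$.

For $\alpha<d$ we take $\tau=1$. The supremum in (\ref{Sig}) is then bounded uniformly in $\omega$. The matrix $C$ has rank at most $p$ and trace $O(N)$, so $\Lambda\le\frac12(d-\alpha)\ln\omega+K$. Thus $\Sigma<0$ for small $\omega$, and every $\alpha<d$ is attainable. This completes the derivation of (\ref{R1}).

For $\alpha>d$ we take $\omega=\tau^2$. A $k\times k$ minor of $X$ has mean square $k!$, because the columns are independent and isotropic. The Cauchy--Binet formula gives
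\[
\fl\E\det(\tau+C)=\sum_{k=0}^n{n\choose k}\frac{\tau^{n-k}\,p!}{(p-k)!\,p^k}\le\frac{p!}{p^p}\,e^{p\sqrt\tau}\,\tau^{-(p-n)/2}(1+\sqrt\tau)^n ,
\]
where we used $p^j/j!\le\tau^{-j/2}e^{p\sqrt\tau}$. Hence w.h.p.\ $\Lambda\le\alpha\sqrt\tau+\frac34(\alpha-d)\ln(1/\tau)+o(1)$.

Completing the square shows that $A\ge\sqrt{1-r^2}\,(1-|v_L|^2)$. For $T\ge\delta_1$ this gives $A/T\ge\sqrt{1-r^2}-K\sqrt\tau$, while for $T<\delta_1$ we have $A/T\ge1$. If $S<d/2$, inequality (\ref{ineq}) now yields, for small $\tau$,
\begin{equation}
\Sigma\le-(d/2-\theta)\sqrt{\delta_1}+K\sqrt\tau+K(\alpha-d)\ln(1/\tau).
\end{equation}
This is negative if we choose first $\tau$ and then $\alpha-d$ small enough. So (\ref{Hl}) attains a load above $d$, which is (\ref{R2}).

We now go through the values of $Q$, starting with $Q=2$. The entropy of a binary variable with probability $x$ is a function of $z=4x(1-x)$. With $w=1-z$ it reads
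\[
\psi(z)=\ln2-\sum_{k\ge1}\frac{w^k}{2k(2k-1)}=z\sum_{j\ge0}w^j\int_0^1\frac{s^{2j}}{1+s}\,\rmd s .
\]
The first form shows that $\psi$ is concave, with $\psi'(z)=\sum_jw^j/(4j+2)$. By Chebyshev's integral inequality, the integrals in the second form are at most $\ln2/(2j+1)$. Hence $z\psi'(z)\ge\gamma\psi(z)$ with $\gamma=1/\ln4>1/2$, the exponent of Tops{\o}e's bound \cite{To01}. For a binary variable $B$, Jensen's inequality then gives
\begin{equation}\label{bin}
S(B|Y)\le S(B)\,D^\gamma,\qquad D=\E\,{\rm Var}(B|Y)/{\rm Var}(B).
\end{equation}
Estimating $\phi(\sigma)$ by $ry$ shows that $D\le1-r^2$. This proves (\ref{ineq}) with $\theta=S$.

The condition $S\ge1/2$ holds when the bias $|\pi_1-\pi_2|$ is below about $0.60$. Up to that bias the optimal capacity stays exactly $1$, and beyond it the capacity is larger.

For $Q=3$ we reveal the state in two steps: first whether $\sigma=3$ and, if not, whether $\sigma=1$. The entropy splits as $S=S_1+S_2$ with $S_1,S_2\le\ln2$. We rotate $\phi$ and $y$ together so that the first component of $\phi$ depends only on whether $\sigma=3$ and the second vanishes for $\sigma=3$. Let $r_1,r_2$ be the correlations of these components with the corresponding components of $y$, so that $r=(r_1+r_2)/2$. We apply (\ref{bin}) to both steps, the second time conditionally on $\sigma\ne3$. Further conditioning can only reduce a mean square error, so
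\[
S(\sigma|Y)\le S_1(1-r_1^2)^\gamma+S_2(1-r_2^2)^\gamma .
\]
Put $\theta=\max(S,0.995)$, and choose $k_1+k_2=1$ with $S_j/\theta\le k_j\le0.7$. By concavity, $S(\sigma|Y)\le\theta U^\gamma$ with $U=1-k_1r_1^2-k_2r_2^2$. Writing $x=1-r^2$, we have
\[
\fl U\le0.7\,(2-r_1^2-r_2^2)\le1.4\,x,\qquad U\le1-4k_1k_2r^2\le0.16+0.84\,x .
\]
The function $x^{\ln2}$ is concave and exceeds $0.43$ at $x=0.3$. It therefore lies above the first bound on $[0,0.3]$ and above the second on $[0.3,1]$. So $U^\gamma\le\sqrt x$, which proves (\ref{ineq}).

For the BEG patterns of activity $a$, that is $\pi=(a/2,1-a,a/2)$, the condition $S\ge1$ holds for $a$ between about $0.45$ and $0.86$. This includes uniform patterns. In this window (\ref{Hl}) attains every load below $2$, and no pair Hamiltonian attains a load above $2$. Outside the window (\ref{Hl}) attains loads above $2$.

For $Q\ge4$ we always have $S\le\ln Q<d/2$. We use $e^s-1\ge1.4\,s^2$ for $s\ge0$, which follows from the first four Taylor terms by treating $s\le3/2$ and $s\ge3/2$ separately. With $x=e^{-s}$ it becomes $-x\ln x\le\sqrt{5x(1-x)/7}$. Let $P_c$ be the conditional probabilities of $\sigma$ given $Y$. The Cauchy--Schwarz inequality gives
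\[
\fl S(\sigma|Y)^2\le\frac57\sum_c\frac{\E P_c(1-P_c)}{\pi_c}=\frac57\,\E\bigl|\phi(\sigma)-\E[\phi(\sigma)|Y]\bigr|^2\le\frac{5d}{7}(1-r^2).
\]
This is (\ref{ineq}) with $\theta=\sqrt{5d/7}<d/2$. From four states on, the pseudo-inverse limit can thus be passed for every pattern distribution.

Finally we consider uniform patterns at large $Q$ and derive (\ref{R3}). Now $|\phi_c|^2=d$, and two configurations with overlap $r=\Phi\cdot\Phi'/n$ agree on a fraction $(1+dr)/Q\ge r$ of the sites. The mutual information $I(P)$ and the Chernoff exponent for the overlap with a random pattern are both at least
\[
I_0(r)=[(1+dr)\ln(1+dr)-dr]/Q .
\]
Since $I_0(r)/r^2$ is decreasing, for large $Q$ we have
\begin{equation}\label{I0}
I_0(r)\ge3r^2\ln Q\qquad\mbox{for }r\le1/4 .
\end{equation}
We write $z(\sigma)=X^T\Phi(\sigma)/\sqrt n$ and $\beta_0=d/\alpha$, and fix $0<\eta\le1/4$.

Let first $\alpha\ge(1+\eta)d^2/(4\ln Q)$. By (\ref{quad}) and (\ref{I0}), $\Psi<0$ for $q\neq0$ if $r\le1/4$ or $|q|>2d/(\alpha-d)$. To treat the remaining pairs, we add the condition $|z(\sigma)|^2\le p+n+\epsilon N$ to the event ${\cal E}$ in (\ref{Z}).

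This condition holds w.h.p.\ in the planted distribution. There $\sqrt n\,z$ is the sum of the $N$ independent vectors $X_i^T\phi(\sigma_i)$. A Taylor expansion in $v_\mu$ shows that each has mean $d\sqrt{1-\epsilon^2}\,v$, up to an error of length $o(1)$, and mean square length $pd\,(1+o(1))$. Their lengths are $O(\sqrt N)$, and their covariances are bounded in operator norm because $f$ is bounded. So $|z|^2$ has mean at most $p+n+o(N)$ and variance $O(N)$. Only the middle range of $q$ in the second moment has to be reconsidered.

In that range the weights force $v\cdot z=\sqrt n\,(1+O(\epsilon))$ and $v'\cdot z=\sqrt n\,(r+O(\epsilon))$. On ${\cal E}$, the part of $z$ orthogonal to $v$ and $v'$ therefore has square length at most $p-n(r-q)^2+O(\epsilon N)$. The same holds for $z'=z(\sigma')$. For any $\beta\ge0$, the product of the two indicators is thus at most
\[
e^{\beta[p-n(r-q)^2+O(\epsilon N)]}\;\E_{w,w'}\,e^{\rmi\sqrt\beta\,(w\cdot z+w'\cdot z')},
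\]
where $w,w'$ are independent standard Gaussians in the orthogonal complement of $v,v'$.

The average over $X$ still factorizes over the sites. For Gaussian $X$ the phase contributes $\exp[-\beta(|w|^2+|w'|^2+2r\,w\cdot w')/2]$, whose mean is $[(1+\beta)^2-\beta^2r^2]^{-(p-2)/2}$. The same upper bound holds to exponential order for the actual patterns. To see this, discard $|w|^2+|w'|^2>KN$, which is negligible for large $K$. Then condition on the boundedly many patterns with $|w_\mu|+|w'_\mu|>\ell\sqrt N$. They contribute only a phase and an $o(1)$ shift of $X_iv$ and $X_iv'$. Lindeberg's principle applies to the other patterns at the cost of a factor $e^{O(\ell)N}$. The polynomially many choices of omitted coordinates do not affect the exponent, and we let $\ell\to0$.

Using $\ln(1+x)\ge x-x^2/2$ for $x\geq0$, we may thus replace $\Psi$ by
\[
\Psi-\beta d(r-q)^2+\alpha\beta^2(1+r^2)/2 .
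\]
We take $\beta=\beta_0r^2/(1+r^2)$ and use (\ref{quad}), $q=O(\beta_0)$ and Fano's inequality $I(P)\ge r\ln Q-\ln2$. The expression is then at most
\begin{equation}
\fl-I(P)+\frac{d^2}{\alpha}\left[\frac{r^2}{2(1+r^2)}+O(\beta_0)\right]\le-\frac{\eta}{1+\eta}\,r\ln Q+O(1).
\end{equation}
This is negative for $r>1/4$ and large $Q$, so these loads are not attainable.

Let now $\alpha=(1-\eta)d^2/(4\ln Q)$, and take Kanter's Hamiltonian $H=-|z(\sigma)|^2$. A constant multiple of it is normalized w.h.p. By Bernstein's inequality, w.h.p.\ any two patterns agree on at most $2N/Q$ sites. Likewise, for all $\mu'$, the terms $z_\mu(\xi^{\mu'})^2$ with $\mu\ne\mu'$ are $O(\ln N)$ and add up to $p+o(N)$. All patterns thus have energy $-p-n+o(N)$.

For a spurious $\sigma$ with overlaps $r_\mu=z_\mu/\sqrt n$, let $L=\{\mu:r_\mu>1/4\}$ and $s=\sum_Lr_\mu$. Let $r=r_{\mu'}\le1-\delta$ be the largest overlap in $L$, with $r=s=0$ if $L$ is empty. By inclusion--exclusion, $|L|\le4$ and $s\le1+O(1/Q)$. Moreover, $\sigma$ copies a pattern of $L$ on a fraction of at least $s-O(1/Q)$ of the sites. The number of states with given $L$, $r$ and $s$ is therefore at most $\exp\{N[(1-s)\ln Q+O(1)]\}$.

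Since $\sum_Lr_\mu^2\le rs$, the inequality $H(\sigma)\le-p-n+\kappa n$ implies
\begin{equation}\label{event}
\fl\sum_{\mu\notin L}\left[z_\mu(\sigma)^2-r^2z_\mu(\xi^{\mu'})^2\right]\ge p(1-r^2)+n(1-rs-\kappa)-o(N).
\end{equation}
Given $\sigma$ and the patterns in $L$, the terms are independent. The two variables in each term tend to standard Gaussians with correlation $r$.

We apply Chernoff's bound with parameter $\beta/2$, where $\beta=\beta_0(1-rs)/(1-r^4)\le\beta_0$, keeping the constraints $r_\mu\le1/4$. Under these constraints, (\ref{I0}) bounds the tail of $z_\mu(\sigma)$ by $2\exp(-3x^2\ln Q/d)$. As $\beta/2\le8\ln Q/(3d)$, the generating function of each term converges to its Gaussian value, whose logarithm is
\[
\beta(1-r^2)/2+\beta^2(1-r^4)/4+O(\beta^3).
\]
The probability of (\ref{event}) together with the constraints is therefore at most
\[
\fl\exp\left\{-\frac{N\ln Q}{1-\eta}\,[\Delta-2\kappa-O(\beta_0)]+o(N)\right\},\qquad\Delta=\frac{(1-rs)^2}{1-r^4}.
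\]
For large $Q$ we have $\Delta\ge\delta^2/4$. We also have $\Delta\ge1-s$. This is clear for $s\ge1$. For $r\le s\le1$, the difference $(1-rs)^2-(1-s)(1-r^4)$ equals $r(1-r)^2(1-r^2)$ at $s=r$, and its derivative in $s$ is at least $(1-r)^2(1-r^2)$. With $\kappa=\eta\delta^2/16$ and $Q$ large, the union bound over all spurious states is thus exponentially small. The load is attainable, and (\ref{R3}) follows.

\nosections
To summarize, we have compared all pair Hamiltonians for $Q$-state neurons by the load up to which the patterns lie extensively below every spurious state. The optimum equals $Q-1$ if and only if the pattern entropy is at least $(Q-1)/2$, and the Hamiltonian (\ref{Hl}) then reaches it. For uniform three-state patterns this load is more than twenty times the capacity of the BEG network, although our criterion is stricter than metastability. For uniform patterns and large $Q$ the optimum is $Q^2/(4\ln Q)$, or $1/(2\ln2)$ bits per coupling, and no learning rule improves on the Hebbian Potts rule at leading order.

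For finite $Q$ and $S<(Q-1)/2$ we have bounded $\alpha_c$ but not determined it. Our upper bounds do not restrict retrieval states that are only metastable, and we have not optimized the basins of attraction.

\end{document}
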